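\documentclass{amsart}
\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\whZ}{\widehat{\mathbb Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\HOM}{\underline{\mathrm{Hom}}}
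\newcommand{\Mapc}{\operatorname{Map}_{\mathrm{cts}}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Spa}{\operatorname{Spa}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\HT}{\operatorname{HT}}
\newcommand{\HTlog}{\operatorname{HTlog}}
\newcommand{\cts}{\mathrm{cts}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\et}{{\mathrm{\acute{e}t}}}
\newcommand{\ttor}{\mathrm{tt}}
\newcommand{\Gtt}{\mathbb{G}_m^{\mathrm{tt}}}
\newcommand{\uP}{\mathbf{Pic}}
\newcommand{\MB}{\mathbf M_{\mathrm{B}}}
\newcommand{\MD}{\mathbf M_{\mathrm{Dol}}}
\newcommand{\LX}{\mathbb L_{\mathbb X}}
\newcommand{\isomarrow}{\xrightarrow{\ \sim\ }}

\begin{document}
\title[The geometric $p$-adic Simpson correspondence in rank one]{A short proof of the geometric $p$-adic Simpson correspondence in rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

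\begin{abstract}
Heuer has shown that the $p$-adic character variety of a smooth proper rigid space is an extension of the Hitchin base by the topological torsion Picard group, and hence an \'etale twist of a moduli space of Higgs line bundles. We give a short proof in the same generality. It rests on a continuity argument: in a profinite family of line bundles, the members near a trivial one have transition functions near $1$, and these have logarithms. This replaces the comparison theorem for diamantine Picard functors, the study of the Picard functor of the universal cover, and the structure theory of topological torsion in rigid groups.
\end{abstract}
\maketitle

\section{Introduction}

On a compact K\"ahler manifold, characters of the fundamental group correspond to Higgs line bundles whose rational Chern class is zero. The proof needs little more than the exponential sequence and the Hodge decomposition of $H^1$. The purpose of this article is to give a proof of the same kind for the $p$-adic counterpart, in the geometric form found by Heuer \cite{Heu24}. Theorems~\ref{t:points}--\ref{t:intro-comparison} below are Theorems 1.1--1.3 of that paper; only the proof is new.

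Let $K$ be a complete algebraically closed extension of $\Q_p$ and let $X$ be a connected smooth proper rigid space over $K$. Fix $x\in X(K)$ and put $\Pi:=\pi_1^{\et}(X,x)$. An \emph{exponential} is a continuous homomorphism $\Exp:K\to 1+\m_K$ with $\log\circ\Exp=\mathrm{id}$. On the level of points, the correspondence reads as follows.

\begin{Theorem}\label{t:points}
Suppose that the rigid Picard functor of $X$ is represented by a rigid group $\uP_X$, and let $\Pic(X)^{\ttor}$ be the group of $L\in\uP_X(K)$ with $L^{n!}\to 1$. An exponential and a $B_{\mathrm{dR}}^+/\xi^2$-lift of $X$ determine an equivalence between continuous one-dimensional $K$-representations of $\Pi$ and Higgs line bundles $(L,\theta)$ with $L\in\Pic(X)^{\ttor}$. It induces an isomorphism of topological groups
\[\Hom_{\cts}(\Pi,K^\times)\cong \Pic(X)^{\ttor}\times H^0(X,\Omega^1(-1)),\]
which is not rigid analytic if $H^0(X,\Omega^1)\neq 0$. If $X$ is projective and $K=\C_p$, then $\Pic(X)^{\ttor}$ consists of the line bundles with vanishing rational Chern class.
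\end{Theorem}

\subsection{The correspondence for moduli spaces}
The main theorem concerns the moduli spaces themselves, and assumes no representability. For $\tau\in\{\et,v\}$, let $\uP_{X,\tau}$ be the $\tau$-sheafification of $T\mapsto\Pic_\tau(X\times T)$ on perfectoid spaces over $K$. The \emph{topological torsion subsheaf} $F^{\ttor}$ of an abelian sheaf $F$ is the image of
\[\mathrm{ev}_1:\HOM(\whZ,F)\to F,\]
where $\whZ$ is viewed as a profinite sheaf. The Hitchin base and the Betti and Dolbeault moduli spaces are
\[\A:=H^0(X,\Omega^1(-1))\otimes_K\G_a,\qquad \MB:=\HOM(\Pi,\G_m),\qquad \MD:=\uP_{X,\et}^{\ttor}\times\A .\]

\begin{Theorem}[Theorem~\ref{t:sequence}]\label{t:intro-sequence}
These sheaves are represented by smooth rigid groups, and there is a natural sequence, exact for the \'etale topology,
\begin{equation}\label{eq:main}
0\to \uP_{X,\et}^{\ttor}\to \MB\xrightarrow{\HTlog}\A\to 0 .
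\end{equation}
Its sequence of Lie algebras is the Hodge--Tate sequence
\begin{equation}\label{eq:HT}
0\to H^1_{\an}(X,\O)\to H^1_{\et}(X,\Q_p)\otimes_{\Q_p}K\xrightarrow{\HT}H^0(X,\Omega^1(-1))\to 0 .
\end{equation}
\end{Theorem}

\begin{Theorem}[Theorem~\ref{t:comparison}]\label{t:intro-comparison}
A $B_{\mathrm{dR}}^+/\xi^2$-lift $\mathbb X$ of $X$ determines a $\uP_{X,\et}[p^\infty]$-torsor $\LX\to\A$ and a canonical isomorphism of rigid spaces
\[\MB\times_{\A}\LX\isomarrow\MD\times_{\A}\LX .\]
\end{Theorem}

\subsection{The original proof and related results}
The subject goes back to Faltings \cite{Fal05} and to Deninger--Werner \cite{DW05}, who attached characters to line bundles on curves. For general $X$, Heuer \cite{Heu22} showed that characters correspond to those Higgs line bundles that become trivial on the universal pro-finite-\'etale cover $\wt X\to X$.

The passage to moduli spaces in \cite{Heu24} builds on \cite{Heu21}. From there it takes an exact sequence $0\to\uP_{X,\et}\to\uP_{X,v}\to\A\to0$, a primitive comparison theorem over perfectoid bases $T$, and approximation results for the cohomology of $\G_m/\Gtt$. With these, Heuer computes the cohomology of $\wt X\times T$ for a series of sheaves and proves that $\uP_{\wt X,\et}$ has no topological torsion. He then obtains \eqref{eq:main} by applying $(-)^{\ttor}$ to the sequence above, using a general theory of this functor for $v$-sheaves and rigid groups.

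Later work has extended the results in several directions. Other structure groups are treated in \cite{HWZ25}, and higher rank in \cite{Heu25,HX24}. Gerth carries the method of \cite{Heu21} to higher cohomological degree \cite{Ger24}, and describes the topologically $p$-torsion Picard functor of smooth proper families \cite[\S4]{Ger26}.

\subsection{A direct approach via transition functions}
We start on the Betti side. There $\HTlog:=\HT\circ\log$ is an explicit morphism of rigid groups, and we let $P$ be its kernel. The sequence $0\to P\to\MB\to\A\to0$ visibly has the properties claimed for \eqref{eq:main}. A character $\chi$ defines a $v$-line bundle $L_\chi$ by descent along $\wt X\to X$, so what has to be shown is the following.

\begin{Theorem}[Theorem~\ref{t:tt}]\label{t:intro-tt}
The map $\chi\mapsto L_\chi$ induces isomorphisms
\[\MB\isomarrow\uP_{X,v}^{\ttor}\qquad\text{and}\qquad P\isomarrow\uP_{X,\et}^{\ttor}.\]
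\end{Theorem}

The main point is to produce a character from a topological torsion line bundle $L$. The powers $L^n$ extend to a family over $\whZ$ which is trivial at $0$. Its transition functions are continuous in $n\in\whZ$, so they are close to $1$ at some integer $N>0$ (Lemma~\ref{l:key}). Therefore $L$ has a logarithm in $H^1_v(X\times T,\O)$, and this group consists of additive characters of $\Pi$. Exponentiating gives a character that recovers $L$ up to a torsion line bundle, and Kummer theory accounts for the rest. That $\chi$ is unique, and that $L_\chi$ is \'etale only if $\HTlog\chi=0$, are statements about the vanishing of functions. We check them on geometric fibres, which are ordinary rigid spaces.

Thus we compute no higher cohomology of $\wt X$ and no cohomology of $\G_m/\Gtt$, and we use $p$-adic Hodge theory only over a field. No result of \cite{Heu21,Heu22,Heu24} is used in the proofs of the four theorems above.

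Several ideas do come from these papers. For $T=\Spa(K)$, Lemma~\ref{l:functions} and Propositions~\ref{p:torsors} and~\ref{p:etale} go back to \cite{Heu22}, as do the use of the logarithm sequence and the approximation of units at finite level. Lemma~\ref{l:MB}, the torsor $\LX$, and the argument over $\C_p$ in \S\ref{s:comparison} follow \cite{Heu24}. Lemmas~\ref{l:additive} and~\ref{l:finite} are known (compare \cite[\S4]{Heu21}), and we include short proofs by standard methods. Describing a rigid group as a pullback along the logarithm is an idea of Fargues \cite{Far19}. What we add is Lemma~\ref{l:key}, and the observation that together with the fibrewise argument it makes the remaining machinery unnecessary.

\subsection*{Structure of the article}
In \S\ref{s:units} we list the results that we quote, prove the continuity lemma and describe $\MB$. Theorem~\ref{t:intro-tt} is proved in \S\ref{s:families}. We deduce Theorem~\ref{t:intro-sequence} in \S\ref{s:sequence}, and Theorems~\ref{t:intro-comparison} and~\ref{t:points} in \S\ref{s:comparison}.

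\subsection*{Notation}
Rigid spaces are viewed as adic spaces, and as $v$-sheaves on the category $\Perf_K$ of perfectoid spaces over $K$. A profinite set $S$ is identified with the associated affinoid perfectoid space, so $\O(T\times S)=\Mapc(S,\O(T))$ for affinoid perfectoid $T$. We write $\pi:X\to\Spa(K)$ for the structure map, $X_T:=X\times T$, and $X_C:=X\times\Spa(C,\O_C)$ for a complete algebraically closed field $C|K$. Torsors and line bundles are taken in the $v$-topology. They are called \emph{\'etale} if they are \'etale-locally trivial.

For an open normal subgroup $H\subseteq\Pi$, let $X_H\to X$ be the corresponding pointed connected finite \'etale cover. Then $\wt X:=\varprojlim X_H$ is a $\Pi$-torsor over $X$ with a base point $\wt x$.

Except in Theorem~\ref{t:points}, the base $\Spa(K)$ may be $\Spa(K,K^+)$ for any open bounded valuation subring $K^+$. The facts quoted for $K^+=\O_K$ carry over, because finite \'etale covers, coherent cohomology and $v$-cohomology of $\O$ are computed from rings of functions that do not depend on $K^+$.

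\section{Topological torsion units and characters}\label{s:units}

\subsection{Standard results}
We use the following facts.
\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item\label{F:perf} A product of affinoid perfectoid spaces over $K$ is affinoid perfectoid, and its ring is the completed tensor product \cite[Proposition~6.18]{Sch12}. Zariski closed subspaces of affinoid perfectoid spaces are affinoid perfectoid \cite[\S II.2]{Sch15}. On an affinoid perfectoid space $\Spa(A,A^+)$, the sheaf $\O$ is $v$-acyclic \cite[Proposition~8.8]{Sch17}, and $v$-line bundles are equivalent to invertible $A$-modules \cite[Theorem~3.5.8]{KL16}. Smooth rigid spaces are pro-\'etale-locally affinoid perfectoid \cite[Corollary~4.7]{Sch13a}.

\item\label{F:fet} Every $\mu_N$-torsor is finite \'etale, and $H^1(-,\mu_N)$ sends cofiltered limits of spatial diamonds to colimits \cite[Lemma~10.13, Proposition~14.9]{Sch17}. Moreover $H^1(X,\mu_N)=H^1(X_C,\mu_N)$ for all $N$ and all $C|K$ as above \cite[Proposition~3.24, Lemma~3.25]{BH22}.

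\item\label{F:modp} Let $\wt W=\varprojlim W_i$ be a tower of finite \'etale covers of a qcqs smooth rigid space, and let $f\in\O^+(\wt W)$. Then $f\bmod p^m$ comes from a section of the \'etale sheaf $\O^+/p^m$ on some $W_i$ \cite[Lemmas~3.16 and~4.2]{Sch13a}.

\item\label{F:prim} The groups $H^i_{\et}(X,\F_p)$ are finite, and $H^i_{\et}(X,\F_p)\otimes\O_K/p\to H^i_{\et}(X,\O^+/p)$ is an almost isomorphism. The spaces $H^i_v(X,\O)=H^i_{\et}(X,\Q_p)\otimes K$ are finite dimensional \cite[Theorem~5.1]{Sch13a}, \cite[\S3]{Sch13b}.

\item\label{F:HT} For $\nu:X_v\to X_{\et}$ one has $\nu_*\O=\O$ and $R^1\nu_*\O=\Omega^1(-1)$. This holds for any smooth rigid space \cite[Proposition~3.23]{Sch13b}. The Leray sequence gives the exact sequence \eqref{eq:HT} \cite[Theorem~13.3]{BMS18}. In particular, a class in $H^1_v(X,\O)$ lies in $H^1_{\an}(X,\O)$ if and only if it is \'etale-locally trivial. A $B_{\mathrm{dR}}^+/\xi^2$-lift $\mathbb X$ induces a linear section $s_{\mathbb X}$ of $\HT$ \cite[Proposition~7.2.5]{Guo23}.
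\end{enumerate}

\subsection{Line bundles that have a logarithm}
Let $T=\Spa(R,R^+)$ be affinoid perfectoid. The subgroup $1+p^2R^+\subseteq R^\times$ is open in $R$, and $\log$ identifies it with $p^2R^+$. So for $u\in R^\times$, the map $n\mapsto u^n$ extends continuously to $\whZ$ if and only if a positive power of $u$ lies in this subgroup. In other words,
\[\Gtt(T)=\{u\in R^\times\mid u^N\in1+p^2R^+\text{ for some }N\geq1\}.\]
Put $\log u:=N^{-1}\log(u^N)$ and $\mu:=\bigcup_N\mu_N$. We obtain an exact sequence of sheaves
\begin{equation}\label{eq:log}
0\to\mu\to\Gtt\xrightarrow{\log}\O\to0 .
\end{equation}
Indeed, if $p^na\in p^2R^+$, then any $p^n$-th root of $\exp(p^na)$ has logarithm $a$.

\begin{Lemma}\label{l:formal}
Let $Y$ be a spatial diamond over $K$.
\begin{enumerate}[(1)]
\item A $\Gtt$-torsor on $Y$ whose pushout along $\log$ is trivial is induced by a $\mu_N$-torsor for some $N$. In particular it is \'etale.
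\item A line bundle $L$ on $Y$ is induced by a $\Gtt$-torsor as soon as some $L^N$ with $N\geq 1$ is.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) By \eqref{eq:log}, the torsor is induced by a $\mu$-torsor. Trivialise the latter on an affinoid perfectoid cover $Y'\to Y$. As $Y'\times_YY'$ is quasi-compact, the cocycle takes values in some $\mu_N$.

(2) Choose local generators of $L^N$ whose ratios lie in $\Gtt$. On a finer cover they are $N$-th powers of generators of $L$. The ratios of these have $N$-th power in $\Gtt$, so they lie in $\Gtt$.
\end{proof}

\subsection{Continuity of transition functions}
Cover $X$ by finitely many affinoid perfectoid objects of its pro-\'etale site, each lying over an affinoid open, and let $Z\to X$ be their disjoint union. Let $Z_n$ be the $(n+1)$-fold fibre product of $Z$ over $X$. Since $X$ is separated, $Z_n$ is Zariski closed in the $(n+1)$-fold product over $K$. Hence $Z_n\times T$ is affinoid perfectoid for every affinoid perfectoid $T$, by \ref{F:perf}.

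\begin{Lemma}\label{l:key}
Let $T$ be affinoid perfectoid and $S$ a profinite set. Let $\mathcal L$ be a line bundle on $X_T\times S$ whose fibre at a point $s_0\in S$ is trivial. After replacing $S$ by a compact open neighbourhood of $s_0$, the bundle $\mathcal L$ is induced by a torsor under $1+p^2\O^+\subseteq\Gtt$.
\end{Lemma}
\begin{proof}
Write $Z_0\times T=\Spa(A,A^+)$ and $Z_1\times T=\Spa(B,B^+)$. By \ref{F:perf}, the pullback of $\mathcal L$ to $Z_0\times T\times S$ is an invertible module $M$ over $\Mapc(S,A)$. Let $e_0$ be a generator of $\mathcal L_{s_0}$ on $X_T$. Evaluation at $s_0$ is a surjection $\Mapc(S,A)\to A$. So the pullbacks of $e_0$ and of its dual to $Z_0\times T$ lift to elements $e\in M$ and $e'\in M^\vee$.

The continuous function $\langle e,e'\rangle:S\to A$ equals $1$ at $s_0$. After shrinking $S$ it takes values in $1+p^2A^+$. It is then a unit, so $e$ generates $M$. Now $\mathcal L$ is given by the cocycle
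\[c:=\mathrm{pr}_1^*e/\mathrm{pr}_2^*e\in\O(Z_1\times T\times S)=\Mapc(S,B).\]
We have $c(s_0)=1$ because $e_0$ is defined on $X_T$. After shrinking $S$ once more, $c$ takes values in $1+p^2B^+$.
\end{proof}

\subsection{The character variety}
For $T=\Spa(R,R^+)$ we have $\MB(T)=\Hom_{\cts}(\Pi,R^\times)$. A character $\chi$ maps some open subgroup of $\Pi$ into $1+p^2R^+$. It therefore takes values in $\Gtt$, and $\log\chi$ is defined. Put
\[V:=\Hom_{\cts}(\Pi,K)=H^1_{\et}(X,\Q_p)\otimes K,\qquad d:=\dim V.\]
Let $\wh\G_m$ be the open unit disc around $1$, so that $\wh\G_m(T)=1+R^{\circ\circ}$.

\begin{Lemma}\label{l:MB}
We have $\HOM(\Pi,\G_a)=V\otimes\G_a$ and $\MB\cong\wh\G_m^d\times D$ for a discrete torsion group $D$. The map $\log:\MB\to V\otimes\G_a$ is \'etale and surjective, and its kernel is the discrete group of characters of finite order. Its restriction to the open subgroup $\HOM(\Pi,\wh\G_m)$ is still surjective, with kernel $\MB[p^\infty]$.
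\end{Lemma}
\begin{proof}
As $H^1_{\et}(X,\F_p)$ is finite, the pro-$p$ part of $\Pi^{\ab}$ is finitely generated. Hence $\Pi^{\ab}\cong\Z_p^d\times\Delta$, where $\Delta$ has an open subgroup of order prime to $p$. A continuous homomorphism from a profinite group of order prime to $p$ to $R^+$ is zero, since it is zero modulo every $p^n$. It follows that $\Hom_{\cts}(\Delta,R)=0$, and that every character $\Delta\to R^\times$ has open kernel. So $\HOM(\Delta,\G_m)$ is the constant sheaf on the torsion group $D:=\Hom_{\cts}(\Delta,K^\times)$.

Next, $\HOM(\Z_p,\G_m)=\wh\G_m$, because $u^{p^n}\to1$ if and only if $u-1$ is topologically nilpotent. Thus $\MB\cong\wh\G_m^d\times D$, and $\HOM(\Pi,\wh\G_m)$ corresponds to $\wh\G_m^d\times D[p^\infty]$. The remaining claims hold because $\log:\wh\G_m\to\G_a$ is \'etale and surjective with kernel $\mu_{p^\infty}$.
\end{proof}

\begin{Definition}\label{d:P}
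We put $\HTlog:=\HT\circ\log:\MB\to\A$ and
\[P:=\ker(\HTlog)=\log^{-1}\big(H^1_{\an}(X,\O)\otimes\G_a\big).\]
\end{Definition}
This is a smooth rigid group, as it is \'etale over $H^1_{\an}(X,\O)\otimes\G_a$. The action of $\whZ$ on $\Pi^{\ab}$ makes $\MB$ a sheaf of $\whZ$-modules. We have $\log(\chi^a)=a_p\log\chi$, where $a_p\in\Z_p$ is the $p$-component of $a\in\whZ$. So $P$ is a $\whZ$-submodule.

\section{Characters and line bundles in families}\label{s:families}

Let $F$ be an abelian $v$-sheaf and $\rho\in\HOM(\Pi,F)(T)$. We denote by $E_\rho$ the $F$-torsor on $X_T$ associated with $\wt X_T$ and $\rho$. In multiplicative notation,
\[E_\rho(Y)=\{f\in F(Y\times_X\wt X)\mid g^*f=\rho(g)f\text{ for }g\in\Pi\}.\]
This construction is additive in $\rho$ and functorial in $F$. It gives the usual identifications $\Hom_{\cts}(\Pi,\mu_N)=H^1(X,\mu_N)$ and, by \ref{F:prim}, $V=H^1_v(X,\O)$. For $\chi\in\MB(T)$ we regard $E_\chi$ as a $\Gtt$-torsor, and we write $L_\chi$ for the induced line bundle. The point $\wt x$ trivialises $L_\chi$ along $x\times T$.

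\subsection{Three base change lemmas}
In this subsection $T=\Spa(R,R^+)$ is affinoid perfectoid. Recall that a function on a perfectoid space is zero if it vanishes on all points with values in spaces $\Spa(C,\O_C)$.

\begin{Lemma}\label{l:functions}
We have $\O(\wt X_T)=\O(X_T)=R$.
\end{Lemma}
\begin{proof}
It suffices to show that a function $f$ on $\wt X_T$ which vanishes on $\wt x\times T$ is zero. For this we may assume that $T=\Spa(C,\O_C)$. As $\wt X_C$ is quasi-compact, we may also assume that $f\in\O^+(\wt X_C)$.

By \ref{F:modp}, $f\bmod p$ comes from $H^0(X_{H,C},\O^+/p)$ for some $H$. The smooth proper space $X_{H,C}$ is connected, because $\O(X_{H,C})=\O(X_H)\otimes_KC=C$. So \ref{F:prim} in degree $0$ shows that $p^{1/2}f$ is congruent modulo $p$ to a constant. Evaluating at $\wt x$, we see that this constant is zero modulo $p$. Hence $p^{-1/2}f\in\O^+(\wt X_C)$. Repeating the argument gives $f=0$.
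\end{proof}

\begin{Lemma}\label{l:additive}
The map $\rho\mapsto E_\rho$ is an isomorphism $V\otimes_KR\isomarrow H^1_v(X_T,\O)$.
\end{Lemma}
\begin{proof}
Let $\mathcal C^\bullet=\O(Z_\bullet)$ be the \v{C}ech complex of $Z\to X$, a complex of $K$-Banach spaces. By \ref{F:perf}, it computes $H^*_v(X,\O)$, and $\mathcal C^\bullet\wh\otimes_KR$ computes $H^*_v(X_T,\O)$. The cohomology of $\mathcal C^\bullet$ is finite dimensional by \ref{F:prim}, so its differentials have closed image by the open mapping theorem. The functor $-\wh\otimes_KR$ preserves short exact sequences of Banach spaces \cite[\S3]{Gru66}. Therefore $H^1_v(X_T,\O)=H^1_v(X,\O)\otimes_KR=V\otimes_KR$. This identification is $\rho\mapsto E_\rho$, since both maps are $R$-linear and agree on $V$.
\end{proof}

\begin{Lemma}\label{l:finite}
\'Etale-locally on $T$, every $\mu_N$-torsor on $X_T$ is the pullback of a $\mu_N$-torsor on $X$.
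\end{Lemma}
\begin{proof}
Let $\bar t=\Spa(C,C^+)$ be the strict localisation of $T$ at a point. It is the limit of its affinoid \'etale neighbourhoods $T'$. The spaces $X_{\bar t}$ and $X_C$ have the same finite \'etale covers, so \ref{F:fet} gives
\[\textstyle\varinjlim_{T'}H^1(X_{T'},\mu_N)=H^1(X_{\bar t},\mu_N)=H^1(X_C,\mu_N)=H^1(X,\mu_N).\qedhere\]
\end{proof}

\subsection{The torsors attached to characters}

\begin{Proposition}\label{p:torsors}
Let $T$ be perfectoid and let $E$ be a $\Gtt$-torsor on $X_T$. \'Etale-locally on $T$, there is a character $\chi\in\MB(T)$ with $E\cong E_\chi$.
\end{Proposition}
\begin{proof}
We keep $T$ affinoid throughout. By Lemma~\ref{l:additive}, the pushout of $E$ along $\log$ is $E_\rho$ for some $\rho\in V\otimes\O(T)$. By Lemma~\ref{l:MB}, after an \'etale localisation we have $\rho=\log\chi_1$. Then $E\otimes E_{\chi_1}^{-1}$ is induced by a $\mu_N$-torsor, by Lemma~\ref{l:formal}(1). By Lemma~\ref{l:finite}, after a further localisation this torsor comes from a character $\chi_2:\Pi\to\mu_N(K)$. Take $\chi=\chi_1\chi_2$.
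\end{proof}

\begin{Proposition}\label{p:etale}\leavevmode
\begin{enumerate}[(1)]
\item The $\Gtt$-torsor on $X\times P$ attached to the universal character is \'etale.
\item If $T$ is perfectoid, $\chi\in\MB(T)$ and $L_\chi$ is \'etale, then $\chi\in P(T)$.
\end{enumerate}
\end{Proposition}
\begin{proof}
(1) Let $\chi$ be the universal character over $P$. By definition $\log\chi=\sum t_ic_i$ with $t_i\in\O(P)$ and $c_i\in H^1_{\an}(X,\O)\subseteq V$. Let $U\subseteq X$ and $U'\subseteq P$ be affinoid opens. The classes $c_i$ vanish on $U$, so $E_{\log\chi}$ is trivial on $U\times U'$. Now apply Lemma~\ref{l:formal}(1).

(2) The vanishing of $\HTlog\chi\in\A(T)$ can be tested on points, so let $T=\Spa(C,\O_C)$. We claim that the $\O$-torsor $E_{\log\chi}$ on the rigid space $X_C$ is \'etale.

Let $W\to X_C$ be \'etale, with $W$ affinoid and $L_\chi|_W$ trivial. Put $W_H:=W\times_XX_H$ and $\wt W:=\varprojlim W_H$. A trivialisation is a unit $f$ on $\wt W$ with $g^*f=\chi(g)f$ for all $g\in\Pi$. Scale $f$ so that $f\in\O^+(\wt W)$, and choose $m\geq2$ with $p^{m-2}f^{-1}\in\O^+(\wt W)$. By \ref{F:modp}, $f\bmod p^m$ is defined on some $W_H$. It therefore lifts to a function $f_0\in\O^+(W')$ on an \'etale cover $W'\to W_H$. On the $H$-torsor $W'\times_{W_H}\wt W$ over $W'$ we then have $f_0/f\in1+p^2\O^+$. As $f_0$ is $H$-invariant, the function $h:=\log(f/f_0)$ satisfies
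\[g^*h=h+\log\chi(g)\qquad\text{for all }g\in H .\]
This $H$-torsor induces the $\Pi$-torsor $W'\times_X\wt X$, so $h$ defines a section of $E_{\log\chi}$ over $W'$. Such $W'$ cover $X_C$, which proves the claim.

By \ref{F:HT} for $X_C$, the class of $E_{\log\chi}$ lies in $H^1_{\an}(X_C,\O)=H^1_{\an}(X,\O)\otimes_KC$. By Lemma~\ref{l:additive}, this says that $\log\chi\in V\otimes_KC$ is killed by $\HT$.
\end{proof}

\subsection{The topological torsion Picard functor}
By Lemma~\ref{l:functions} we have $\pi_*\G_m=\G_m$, and $\pi$ has the section $x$. As usual, the Leray sequence then identifies $\uP_{X,\tau}(T)$ with the group of classes in $\Pic_\tau(X_T)$ that are trivial along $x\times T$. In particular $\uP_{X,\et}\subseteq\uP_{X,v}$. We can now prove Theorem~\ref{t:intro-tt}, along with the two other descriptions given in \cite[Theorem~3.6]{Heu24}.

\begin{Theorem}\label{t:tt}
Put $P_v:=\MB$ and $P_{\et}:=P$. For $\tau\in\{\et,v\}$, the maps $\chi\mapsto L_\chi$ and $\chi\mapsto E_\chi$ identify $P_\tau$ with each of the sheaves
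\[\textup{(a) }\ \uP_{X,\tau}^{\ttor},\qquad\textup{(b) }\ R^1\pi_{\tau*}\Gtt,\qquad\textup{(c) }\ \ker\big(\uP_{X,\tau}\to\uP_{\wt X,\tau}\big).\]
\end{Theorem}
\begin{proof}
A trivialisation of $L_\chi$ is a unit $f$ on $\wt X_T$ with $g^*f=\chi(g)f$. By Lemma~\ref{l:functions} such an $f$ is $\Pi$-invariant, which forces $\chi=1$. Thus $\MB$ is a subsheaf of $\uP_{X,v}$, and membership in it can be tested locally on $T$. By Proposition~\ref{p:etale},
\begin{equation}\label{eq:intersection}
\MB\cap\uP_{X,\tau}=P_\tau .
\end{equation}

(a) We show that $P_\tau$ is the image of $\mathrm{ev}_1:\HOM(\whZ,\uP_{X,\tau})\to\uP_{X,\tau}$ already as a presheaf. As $P_\tau$ is a $v$-sheaf, it is then also the sheaf-theoretic image, in either topology.

The image contains $P_\tau$, because $P_\tau$ is a sheaf of $\whZ$-modules. Conversely, let $L\in\uP_{X,\tau}(T)$ be the value at $1$ of a homomorphism from $\whZ$ defined over $T$. We may assume that $T$ is affinoid. The homomorphism is a section of $\uP_{X,\tau}$ over $T\times\whZ$. So it is a line bundle on $X_T\times\whZ$, whose fibre at any $n\in\Z$ is $L^n$. Every neighbourhood of $0$ in $\whZ$ contains an integer $N\geq1$. Hence Lemma~\ref{l:key} shows that some $L^N$ is induced by a $\Gtt$-torsor. By Lemma~\ref{l:formal}(2), so is $L$. Then $L\in\MB(T)$ by Proposition~\ref{p:torsors}, and $L\in P_\tau(T)$ by \eqref{eq:intersection}.

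(b) The map $P_\tau\to R^1\pi_{\tau*}\Gtt$ is well defined by Proposition~\ref{p:etale}(1). It is injective because $P_\tau\to\uP_{X,\tau}$ is. It is surjective by Propositions~\ref{p:torsors} and~\ref{p:etale}(2).

(c) Each $L_\chi$ is trivial on $\wt X_T$. Conversely, let $L$ lie in the kernel. Locally on $T$, it has a generator $e$ on $\wt X_T$. Write $g^*e=\chi(g)^{-1}e$, where $\chi$ is a unit on $\wt X\times T\times\Pi$. By Lemma~\ref{l:functions} for $T\times\Pi$, this unit comes from $T\times\Pi$. The cocycle condition says that $\chi$ is a character, and $L\cong L_\chi$ by descent. We conclude by \eqref{eq:intersection}.
\end{proof}

\section{The exact sequence and the analytic Weil pairing}\label{s:sequence}

From now on we identify $\uP_{X,\et}^{\ttor}$ with $P$. A section of $\uP_{X,\et}$ killed by $N$ defines a homomorphism from $\whZ/N\whZ$, so it lies in $P$. Conversely, $P$ contains all characters of finite order. Therefore
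\begin{equation}\label{eq:Kummer}
\uP_{X,\et}[N]=P[N]=\MB[N]=\Hom_{\cts}(\Pi,\mu_N).
\end{equation}
By the construction of $L_\chi$, this is the isomorphism of Kummer theory. We call the resulting pairings $\uP_{X,\et}[N]\times\Pi\to\mu_N$ the \emph{Weil pairings}. For an abeloid variety this is the usual definition. If the Picard variety of $X$ is abeloid, they agree with its Weil pairings, by functoriality along the Albanese map \cite[\S4]{HL20}.

\begin{Theorem}\label{t:sequence}\leavevmode
\begin{enumerate}[(1)]
\item The sheaf $\uP_{X,\et}^{\ttor}=R^1\pi_{\et*}\Gtt$ is represented by a smooth rigid group. It is a disjoint union of translates of an open subgroup that is divisible and topologically torsion.
\item The sequence \eqref{eq:main} is exact for the \'etale topology and functorial in $X$. Its sequence of Lie algebras is \eqref{eq:HT}. It does not split unless $\A=0$.
\item The first map in \eqref{eq:main} defines a non-degenerate pairing $\uP_{X,\et}^{\ttor}\times\Pi^{\ab}\to\G_m$. It is the only pairing of adic groups that extends the Weil pairings.
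\end{enumerate}
\end{Theorem}
\begin{proof}
(1) The first sentence is Theorem~\ref{t:tt}. In the coordinates of Lemma~\ref{l:MB} we have $P=P_0\times D$, where $P_0:=P\cap\wh\G_m^d$ is a $\whZ$-submodule. For $n\geq1$, the map $[n]$ is surjective on $\wh\G_m^d$, and the preimage of $P_0$ under it is $P_0$. So $P_0$ is divisible.

(2) By Definition~\ref{d:P}, $P$ is the kernel of $\HTlog$. This map is the \'etale surjection $\log$ followed by a linear surjection, which gives exactness. The logarithm maps \eqref{eq:main} to $\eqref{eq:HT}\otimes\G_a$ and is \'etale on each term, so it identifies the Lie algebras. The formation of $\log$, $\HT$ and $L_\chi$ commutes with pullback in $X$, which gives functoriality. Finally, bounded functions on an affine space are constant, so every morphism $\A\to\wh\G_m^d\times D$ is constant.

(3) The pairing is $(\chi,g)\mapsto\chi(g)$. It extends the Weil pairings by \eqref{eq:Kummer}. It is non-degenerate because $P\subseteq\MB$ and because characters of finite order separate the points of $\Pi^{\ab}$. Now let two extensions be given, and fix $g\in\Pi^{\ab}$. Their quotient at $g$ is a homomorphism $P\to\G_m$ that kills the torsion subgroup. By Lemma~\ref{l:MB}, it factors through $H^1_{\an}(X,\O)\otimes\G_a$. Units on an affine space are constant, so the quotient is trivial.
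\end{proof}

\section{The Betti and Dolbeault moduli spaces}\label{s:comparison}

\subsection{The \'etale comparison}
\begin{Definition}
For a $B_{\mathrm{dR}}^+/\xi^2$-lift $\mathbb X$ of $X$, with section $s_{\mathbb X}$ as in \ref{F:HT}, we put
\[\LX:=\{(\lambda,\theta)\in\HOM(\Pi,\wh\G_m)\times\A\mid\log\lambda=s_{\mathbb X}(\theta)\}.\]
\end{Definition}

\begin{Theorem}\label{t:comparison}
The projection $\LX\to\A$ is an \'etale $\uP_{X,\et}[p^\infty]$-torsor, and
\[\MB\times_{\A}\LX\to\MD\times_{\A}\LX,\qquad\big(\chi,(\lambda,\theta)\big)\mapsto\big((L_{\chi\lambda^{-1}},\theta),(\lambda,\theta)\big)\]
is an isomorphism of rigid groups.
\end{Theorem}
\begin{proof}
The first claim follows from Lemma~\ref{l:MB} and \eqref{eq:Kummer}. For $(\lambda,\theta)\in\LX$ we have $\HTlog\lambda=\HT(s_{\mathbb X}(\theta))=\theta$. So $\HTlog\chi=\theta$ holds if and only if $\chi\lambda^{-1}\in P$. Thus $\chi\mapsto\chi\lambda^{-1}$ is an isomorphism from $\MB\times_{\A}\LX$ onto $P\times\LX$. The latter is $\MD\times_{\A}\LX$ by Theorem~\ref{t:tt}.
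\end{proof}

\begin{Remark}
Two supplementary assertions in \cite[Theorems~4.1 and~5.4]{Heu24} relate these results to the exact sequence
\[0\to\uP_{X,\et}\to\uP_{X,v}\to\A\to0\]
of \cite[Theorem~2.7]{Heu21}, whose last map is $\HT\circ\log$ on torsors under the principal units. We have neither used nor reproved this sequence. Given it, both assertions are immediate. Its last map sends $L_\chi$ to $\HTlog\chi$, because locally a power of $\chi$ takes values in the principal units and $\A$ is torsion-free. So Theorem~\ref{t:tt} shows that \eqref{eq:main} is its topological torsion part. Moreover, $L\mapsto L\otimes L_\lambda^{-1}$ extends Theorem~\ref{t:comparison} to an isomorphism $\uP_{X,v}\times_{\A}\LX\cong(\uP_{X,\et}\times\A)\times_{\A}\LX$.
\end{Remark}

\subsection{The correspondence on points}
Assume now that $K^+=\O_K$, and that the Picard functor of $X$ on smooth rigid spaces is represented by a rigid group $\uP_X$. The continuity lemma also lets us compare $P$ with this classical object.

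\begin{Lemma}\label{l:points}
The map $\chi\mapsto L_\chi$ is an isomorphism of topological groups $P(K)\isomarrow\Pic(X)^{\ttor}$.
\end{Lemma}
\begin{proof}
By Proposition~\ref{p:etale}(1), the universal $L_\chi$ is an \'etale, hence analytic, line bundle on the smooth rigid space $X\times P$. It defines a morphism $P\to\uP_X$. So the injection $P(K)\to\uP_X(K)$ is continuous. Its image lies in $\Pic(X)^{\ttor}$, since $\chi^{n!}\to1$ in $(1+\m_K)^d\times D$.

Let $L_n\to1$ be a convergent sequence in $\uP_X(K)$, and let $S$ be the profinite set $\N\cup\{\infty\}$. After dropping finitely many terms, the sequence lies in an affinoid neighbourhood $U$ of $1$. Evaluation $\O(U)\to\Mapc(S,K)$ then defines a morphism $S\to\uP_X$. Pull back the Poincar\'e bundle, rigidified along $x$, to $X\times S$. By Lemma~\ref{l:key}, after dropping more terms the pullback is induced by a $\Gtt$-torsor. By Proposition~\ref{p:torsors} and \eqref{eq:intersection}, it is therefore a point of $P(S)$. Hence $L_n=L_{\chi_n}$ for large $n$, with $\chi_n\to1$ in $P(K)$.

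Since both groups are first countable, this shows that the inverse map is continuous on the image. Applied to $L_n=L^{n!}$ with $L\in\Pic(X)^{\ttor}$, it shows that a positive power of $L$ is induced by a $\Gtt$-torsor. Then $L\in P(K)$ by Lemma~\ref{l:formal}(2), Proposition~\ref{p:torsors} and \eqref{eq:intersection}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:points}]
The formula $\sigma(\theta):=\Exp\circ s_{\mathbb X}(\theta)$ defines a continuous homomorphism $\sigma:\A(K)\to\MB(K)$ which is a section of $\HTlog$. Together with Lemma~\ref{l:points}, it gives the isomorphism of topological groups
\[\chi\mapsto(L_{\chi\sigma(\theta)^{-1}},\theta),\qquad\theta:=\HTlog\chi.\]
If this came from a rigid analytic map between $\MB$ and $\MD$, then \eqref{eq:main} would split. By Theorem~\ref{t:sequence}(2), that happens only for $\A=0$.

For the equivalence of categories, send a line $\ell$ on which $\Pi$ acts through $\chi$ to the Higgs bundle $(\ell\otimes_KL_{\chi\sigma(\theta)^{-1}},\theta)$. This $K$-linear functor is bijective on isomorphism classes, and all endomorphism rings on both sides are $K$. It remains to see that a non-zero morphism $(L_\psi,\theta)\to(L_{\psi'},\theta')$ exists only if $\psi=\psi'$ and $\theta=\theta'$. Such a morphism is a non-zero function $f$ on $\wt X$ with $g^*f=\psi'(g)\psi(g)^{-1}f$. By Lemma~\ref{l:functions}, $f$ is constant. So $\psi=\psi'$ and the morphism is invertible, whence $\theta=\theta'$.

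Finally, let $X$ be projective over $K=\C_p$. The identity component $J$ of $\uP_X$ is then an abelian variety, and $L$ has vanishing rational Chern class if and only if a positive power of $L$ lies in $J$. As $J$ is open, this holds for all $L\in\Pic(X)^{\ttor}$.

For the converse we use Raynaud uniformisation \cite[Theorem~7.6.4]{Lut16}. It provides a smooth quasi-compact formal group scheme $\mathfrak G$ over $\O_K$ such that $\mathfrak G(\O_K)$ is an open subgroup of $J(K)$. The quotient is $|K^\times|^r/\Lambda$ for some $r\geq 0$ and a lattice $\Lambda$ of rank $r$. This quotient is torsion because $|\C_p^\times|\cong\Q$. Each group $\mathfrak G(\O_K/p^m)$ is torsion as well, because $\O_{\C_p}/p^m$ is a filtered union of finite rings. The kernels of $\mathfrak G(\O_K)\to\mathfrak G(\O_K/p^m)$ form a basis of neighbourhoods of $1$. If a positive power of $L$ lies in $J$, each of these kernels thus contains a positive power of $L$, and so $L^{n!}\to1$.
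\end{proof}

\end{document}
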